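\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Nonhomogeneous critical growth elliptic problems with arbitrarily large forcing terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a class of elliptic problems with critical Sobolev growth has infinitely many solutions for every bounded forcing term $h \ne 0$, with no assumption on its size, sign, or symmetry. The class has members in every dimension $N \ge 3$. It contains the Br\'ezis-Nirenberg problem in any bounded Lipschitz domain of $\R^5$ for $0 < \lambda < \lambda_1$, and all $\lambda > 0$ are allowed if $h \ne 0$ almost everywhere. The solutions consist of a large number of bubbles that spread over the support of $h$ and cancel it on average.
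\end{abstract}

\section{Introduction}

A well-known theorem of Tarantello \cite{Tar} gives two solutions of the problem
\begin{equation} \label{BN}
\left\{\begin{aligned}
- \Delta u & = \lambda u + |u|^{2^\ast - 2}\, u + h(x) && \text{in } \Omega\\
u & = 0 && \text{on } \partial \Omega
\end{aligned}\right.
\end{equation}
when $\lambda = 0$ and $h \ne 0$ is small. Here $\Omega \subset \R^N$, $N \ge 3$, is a bounded domain and $2^\ast = 2N/(N-2)$. Cao and Zhou \cite{CZ} treated $0 < \lambda < \lambda_1$, where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$. Perera \cite{Per} reached all $\lambda > 0$ for $N \ge 5$ and all $\lambda > 0$ outside the spectrum for $N = 4$, and also allowed a small term $\mu\, |u|^{q-2}\, u$. More solutions are known under additional assumptions on $h$ or $\Omega$ (see, e.g., \cite{CDM,CKR}). All of these results require $h$ to be small.

For subcritical growth the size of $h$ is expected to be irrelevant. Following work of Struwe \cite{Str}, Bahri and Berestycki \cite{BB}, and Rabinowitz \cite{Rab}, it was proved by Bahri and Lions \cite{BL} and Tanaka \cite{Tan} that the Dirichlet problem for $-\Delta u = |u|^{p-1}\, u + h$ has infinitely many solutions for every $h \in L^2(\Omega)$ if $1 < p < N/(N-2)$. The extension to all $p < 2^\ast - 1$ is a conjecture of Bahri and Lions (see \cite{MP}). At the critical exponent we know of no result that gives even one solution for a general large $h$. We will prove the following theorem.

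\begin{theorem} \label{T1}
Let $\Omega \subset \R^5$ be a bounded Lipschitz domain and let $h \in L^\infty(\Omega) \setminus \{0\}$. Then problem \eqref{BN} has infinitely many solutions, with unbounded energies, if either
\begin{enumerate}
\item[$(i)$] $0 < \lambda < \lambda_1$, or
\item[$(ii)$] $\lambda > 0$ is arbitrary and $h \ne 0$ a.e.
\end{enumerate}
\end{theorem}

This is a special case of a theorem that holds in all dimensions, for lower order terms whose growth lies in a certain range (Theorem \ref{T2}). For example, in dimension three the Dirichlet problem for $-\Delta u = u^5 + |u|^{5/2}\, u + h$ has infinitely many solutions for every bounded $h \ne 0$ (Theorem \ref{T3}).

The proof does not use the symmetry of the unforced problem, and it does not start from a known solution. A concentrated bubble acts on the rest of the domain like a small point charge, and we use enough charges to neutralize $h$. The remaining part of the solution is then small however large $h$ is. We maximize a reduced energy over the number, signs, sizes, and positions of the bubbles, and show that the maximum is an interior one.

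Several ingredients come from earlier work. The reduction near bubbles is classical (see Rey \cite{Rey}), and the use of their number as a large parameter goes back to Wei and Yan \cite{WY}. Maximizing over configurations and comparing with a configuration that has one more peak is an idea of Cerami, Passaseo, and Solimini \cite{CPS} and Ao and Wei \cite{AW} for Schr\"odinger equations, where the interactions decay exponentially. In dimension five, a bubble was balanced against a small background of the opposite sign by Iacopetti and Vaira \cite{IV}; see also \cite{PRV}. Our proof that the bubbles stay apart adapts an argument of Lieb for Coulomb gases (see \cite{Lew}).

\section{Statement of results}

\subsection{A general existence theorem}

Let $\Omega \subset \R^N$, $N \ge 3$, be a bounded Lipschitz domain and consider the problem
\begin{equation} \label{P}
\left\{\begin{aligned}
- \Delta u & = |u|^{2^\ast - 2}\, u + g(u) + h(x) && \text{in } \Omega\\
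u & = 0 && \text{on } \partial \Omega
\end{aligned}\right.
\end{equation}
under the following assumptions:
\begin{enumerate}
\item[$(G_1)$] $g \in C^1(\R)$, $g(0) = 0$, and $|g'(t)| \le C\, (1 + |t|)^{q-2}$, where
\begin{equation} \label{range}
2^\ast - 1 - \frac{2}{N} < q < 2^\ast - 1,
\end{equation}
\item[$(G_2)$] $g(t)/(|t|^{q-2}\, t) \to \mu > 0$ as $|t| \to \infty$,
\item[$(H)$] $h \in L^\infty(\Omega) \setminus \{0\}$ and, with $\lambda = g'(0)$, we have $\int_\Omega |\nabla \phi|^2 > \lambda \int_\Omega \phi^2$ for all $\phi \in H^1_0(\Omega) \setminus \{0\}$ such that $h \phi = 0$ a.e.
\end{enumerate}
Solutions are critical points of
\[
E(u) = \int_\Omega \left(\frac{1}{2}\, |\nabla u|^2 - \frac{1}{2^\ast}\, |u|^{2^\ast} - G(u) - hu\right), \quad u \in H^1_0(\Omega),
\]
where $G(t) = \int_0^t g$. We denote by $S$ the best Sobolev constant.

\begin{theorem} \label{T2}
If $(G_1)$, $(G_2)$, and $(H)$ hold, then problem \eqref{P} has a sequence of solutions $u_n$ with $E(u_n) \to \infty$. Moreover,
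\[
u_n \to 0 \text{ in } L^q(\Omega), \qquad |u_n|^{2^\ast - 2}\, u_n \to - h \text{ in the sense of distributions},
\]
and $\int_O |\nabla u_n|^2 \to \infty$ for every open set $O \subset \Omega$ on which $h$ is not a.e.\ zero.
\end{theorem}

\begin{remark} \label{Rem}
If $\lambda < \lambda_1$, then every $h \in L^\infty(\Omega) \setminus \{0\}$ satisfies $(H)$. If $\lambda \ge \lambda_1$, then by the H\"older and Sobolev inequalities it suffices that the set $\{h = 0\}$ have measure less than $(S/\lambda)^{N/2}$.
\end{remark}

\subsection{Problems with a subcritical power}

Consider the problem
\begin{equation} \label{Pq}
\left\{\begin{aligned}
- \Delta u & = \lambda u + \mu\, |u|^{q-2}\, u + |u|^{2^\ast - 2}\, u + h(x) && \text{in } \Omega\\
u & = 0 && \text{on } \partial \Omega,
\end{aligned}\right.
\end{equation}
where $\lambda \in \R$, $\mu > 0$, and $h \in L^\infty(\Omega) \setminus \{0\}$.

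\begin{theorem} \label{T3}
Assume that $\lambda < \lambda_1$ or that $h \ne 0$ a.e. Then problem \eqref{Pq} has infinitely many solutions if $N = 3$ and $13/3 < q < 5$, if $N = 4$ and $5/2 < q < 3$, or if $N = 5$ and $2 < q < 7/3$.
\end{theorem}

\begin{remark}
For $N \ge 6$, an admissible term is $g(t) = \mu\, (1 + t^2)^{(q-2)/2}\, t$ with $q$ as in \eqref{range}. The upper bound in \eqref{range} makes the energy of a bubble a concave function of its charge, and the lower bound makes this concavity stronger than the interaction of neighboring bubbles. Our proof does not cover $g = 0$, or $g(t) = \lambda t$ when $N \ne 5$.
\end{remark}

\section{Proofs}

\subsection{Configurations of bubbles}

Set
\[
p = 2^\ast - 1, \qquad s = \frac{2N}{N+2}, \qquad \alpha = \frac{N-2}{2}, \qquad a = 2^\ast - q \in \left(1,1 + \frac{2}{N}\right).
\]
Let $f(t) = |t|^{p-1}\, t + g(t)$ and $F(t) = \int_0^t f$. We write $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ for the Dirichlet inner product and norm, $\norm{\cdot}_\ast$ for the norm of $H^{-1}(\Omega)$, $|\cdot|_\gamma$ for the $L^\gamma$ norm, and $(v)_B$ for the mean of $v$ over $B$. Functions in $H^1_0(\Omega)$ are extended by zero.

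Let $\Gamma(x) = c_N\, |x|^{2-N}$ be the fundamental solution of $-\Delta$. The Aubin-Talenti solutions of $-\Delta \cU = \cU^p$ centered at the origin can be written as
\[
\cU_\gamma(x) = c_N\, \gamma \left(c_N'\, \gamma^{2/\alpha} + |x|^2\right)^{-\alpha} \le \gamma\, \Gamma(x), \qquad \gamma = \int_{\R^N} \cU_\gamma^p.
\]
We call $\gamma$ the charge. Their energy is $E_\ast = S^{N/2}/N$. Since \eqref{range} implies $q > N/(N-2)$, the number $\kappa = (\mu/q) \int_{\R^N} \cU_1^q$ is finite.

Let $Q_t(\phi) = \int_{\R^N} \big(|\nabla \phi|^2 - p\, \cU_{e^t}^{p-1}\, \phi^2\big)$ on $D^{1,2}(\R^N)$. At $t = 0$, the functions
\begin{equation} \label{list}
\partial_t\, \cU_{e^t},\ \partial_{x_1} \cU_{e^t}, \dots, \partial_{x_N} \cU_{e^t},\ \cU_{e^t}
\end{equation}
are mutually orthogonal, $Q_0$ is negative at the last one, and $Q_0$ is coercive on their orthogonal complement (see \cite{BE,Rey}). Approximating their normalizations, we fix orthonormal functions $e_0,\dots,e_{N+1} \in C_c^\infty(\R^N)$ and $b, c_1 \in (0,1)$ such that for $|t| \le 2b$,
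\begin{equation} \label{Q}
Q_t \ge c_1 \norm{\cdot}^2 \text{ on } \{e_0,\dots,e_{N+1}\}^\perp, \qquad Q_t(e_{N+1}) \le - c_1,
\end{equation}
and the matrix $\mathcal M_t$ of inner products of $e_0,\dots,e_N$ with the first $N + 1$ functions in \eqref{list} is invertible.

Our small parameter is the typical charge $m$. For a fixed $\eta \in (0,1)$, define $V$, $\theta$, $r$, and $\ell$ by
\[
V = a \kappa\, m^{a-1}, \qquad \theta = mV, \qquad m\, r^{2-N} = \eta V, \qquad \ell = m^{1/\alpha}.
\]
These tend to zero with $m$. Since $1 < a < 1 + 2/N$,
\begin{equation} \label{scales}
r^N = o(m), \quad r^2 = o(V), \quad m = o(\sqrt{\theta}), \quad (\ell/r)^{N-2} = m^2\, r^{2-N} = \eta \theta.
\end{equation}
The letters $C_0, c_0$ denote positive constants that depend only on $N$ and on the fixed functions $\zeta$ and $\varphi$ below. We will impose finitely many smallness conditions on $\eta$, involving only such constants, $a$, $b$, and $\Omega$. The constants $C, c$ and the symbols $O, o$ (as $m \to 0$) may depend on the data and on $\eta$. They are always uniform with respect to the configuration, and in particular to the number of bubbles.

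A \emph{configuration} $\nu$ is a finite family of triples $(\epsilon_i,t_i,\xi_i) \in \{\pm 1\} \times \R \times \Omega$, $1 \le i \le k$, such that
\begin{equation} \label{conf}
|t_i| \le b, \qquad \dist(\xi_i,\partial \Omega) \ge 4r, \qquad |\xi_i - \xi_j| \ge 4r \quad (i \ne j).
\end{equation}
The estimates of this subsection also hold for $|t_i| \le 2b$. Fix a radial nonincreasing $\zeta \in C_c^\infty(B_1(0))$ with $\zeta = 1$ on $B_{1/2}(0)$. Put $B_i = B_r(\xi_i)$, $\zeta_i = \zeta((\cdot - \xi_i)/r)$, and $U_i = \cU_{m e^{t_i}}(\cdot - \xi_i)$. Let $Z_i \ge 0$ be the function supported in $B_i$ with $\nabla Z_i = \zeta_i \nabla U_i$. Then
\[
- \Delta Z_i = \rho_i - \sigma_i, \qquad \rho_i = \zeta_i\, U_i^p, \qquad \sigma_i = \nabla \zeta_i \cdot \nabla U_i \ge 0,
\]
and $\int \rho_i = \int \sigma_i = m e^{t_i} (1 + o(1))$. The explicit formula for $U_i$ gives
\begin{equation} \label{Z1}
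0 \le U_i - Z_i \le C_0\, \eta V, \qquad \int_{B_i} U_i \le C_0\, m r^2 = o(\theta), \qquad |\sigma_i|_s \le C \sqrt{\theta}.
\end{equation}
With $\partial = \partial/\partial t_i$ and $n = 0,1,2$, it also gives $|\partial^n \nabla U_i| \le C\, |\nabla U_i|$, hence $\norm{\partial^n Z_i} \le C$, and
\begin{equation} \label{Z2}
\begin{gathered}
|\partial^n Z_i| \le C Z_i, \qquad |\partial^n (U_i - Z_i)| \le CV,\\
\partial^n \sigma_i = m e^{t_i}\, \nabla \zeta_i \cdot \nabla \Gamma(\cdot - \xi_i) + O(V^p)\, 1_{B_i}.
\end{gathered}
\end{equation}
Errors will be measured by
\[
R_i = \left(V U_i^{p-1} + \min \{U_i,1\} + U_i^{q-1}\right) 1_{B_i}, \qquad R = \sum R_i.
\]
We have $V^p \le C R_i$ on $B_i$ and
\begin{equation} \label{Z3}
|\partial^n (\rho_i - Z_i^p)| + Z_i\, (1 + Z_i)^{q-2} \le C R_i, \qquad \int (\sigma_i + R_i)\, Z_i \le C \theta.
\end{equation}
For the first term, use the mean value theorem where $\zeta_i = 1$ and $Z_i \ge U_i/2$; elsewhere it is $O(V^p)$.

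For each $\delta > 0$ we have $|G(t) - \mu |t|^q/q| \le \delta\, |t|^q + C_\delta\, |t|$. So \eqref{Z1}, rescaling, and dominated convergence show that
\begin{equation} \label{G}
\int_{B_i} G(\pm v) = \frac{\theta}{a}\, e^{a t_i} + o(\theta) \quad \text{whenever } Z_i \le v \le U_i.
\end{equation}
Both $\norm{Z_i}^2$ and $|Z_i|_{2^\ast}^{2^\ast}$ differ from $S^{N/2}$ by at most $C_0\, \eta \theta$, so
\begin{equation} \label{EZ}
\left|E(\epsilon_i Z_i) - E_\ast + \frac{\theta}{a}\, e^{a t_i}\right| \le C_0\, \eta \theta + o(\theta).
\end{equation}

\begin{lemma} \label{L1}
We have $|R_i|_s = o(\sqrt{\theta})$. If $k \theta \le 1$, then for all $\phi \in H^1_0(\Omega)$,
\[
\int R\, |\phi| = o(1) \norm{\phi}, \quad \sum (\phi)_{B_i}^2 \int_{B_i} U_i^{p-1} = o(1) \norm{\phi}^2, \quad \sum \int_{B_i} U_i^{p-1} \phi^2 \le C \norm{\phi}^2.
\]
\end{lemma}

\begin{proof}
For every $\gamma > 0$, $\int_{B_i} U_i^\gamma \le C\, (m^{2^\ast - \gamma}\, |\log m| + V^\gamma r^N)$. Hence
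\begin{gather*}
|R_i|_s \le C\, (\theta\, |\log m| + r^{(N+2)/2}) = o(\sqrt{\theta}), \qquad |R_i|_1 \le C m \theta\, |\log m| + o(r^N),\\
\int_{B_i} U_i^{p-1} \le C m^2\, |\log m| + o(r^N).
\end{gather*}
Let $\norm{\phi} = 1$ and $\phi_i = (\phi)_{B_i}$. The H\"older and Sobolev-Poincar\'e inequalities give
\[
r^N \sum (|\phi_i| + \phi_i^2) \le C, \qquad \sum |\phi - \phi_i|_{L^{2^\ast}(B_i)}^2 \le C,
\]
and $m^2 \sum \phi_i^2 \le C m^2 r^{2-N} k^{2/N} \le C \theta^{1-2/N}$. The last two assertions follow. For the remaining one we may take $\phi \ge 0$, and then
\[
\int R \phi \le C \sqrt{k}\, \max |R_i|_s + \sum |R_i|_1\, \phi_i \le o(1) + C \theta^{1-1/N}\, |\log m| = o(1). \qedhere
\]
\end{proof}

Set
\[
z = \sum \epsilon_i Z_i, \qquad \sigma = \sum \epsilon_i \sigma_i, \qquad D(\nu) = \norm{\sigma + h}_\ast^2 + k \theta.
\]
By \eqref{Z3} and Lemma \ref{L1},
\begin{equation} \label{Ez}
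\norm{E'(z) + \sigma + h}_\ast = o(1) \quad \text{if } k \theta \le 1.
\end{equation}

\begin{lemma} \label{L2}
There are configurations with $D(\nu) \to 0$ as $m \to 0$.
\end{lemma}

\begin{proof}
By approximation in $L^2(\Omega)$, we may replace $-h$ by a finite sum $\sum \beta_I\, 1_I$, where the $I$ are disjoint closed cubes in $\Omega$ and $\beta_I \ne 0$. Divide $I$ into $\lfloor (|\beta_I| |I|/m)^{1/N} \rfloor^N$ equal cubes. At the center of each, place a bubble with $t_i = 0$ and the sign of $\beta_I$. Then \eqref{conf} holds because $r^N = o(m)$, and $k = O(1/m)$, so $k \theta \to 0$. On each small cube, $\epsilon_i \sigma_i - \beta_I$ has mean $o(1)$ and $L^s$ norm $O(\sqrt{\theta} + m^{1/s})$. The Sobolev-Poincar\'e inequality on these cubes gives
\[
\norm{\sigma - \sum \beta_I\, 1_I}_\ast \le C \sqrt{k}\, (\sqrt{\theta} + m^{1/s}) + o(1) = o(1). \qedhere
\]
\end{proof}

\subsection{The reduced energy}

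To handle $\lambda \ge \lambda_1$, we let the charges respond to the remainder. There exist $\psi = (\psi_1,\dots,\psi_M)$ with $\psi_j \in C_c^\infty(\Omega)$ and $c > 0$ such that
\begin{equation} \label{T}
\norm{\phi}^2 - \lambda\, |\phi|_2^2 + 2\, |T \phi|^2 \ge c \norm{\phi}^2, \quad \text{where } T \phi = \int_\Omega h \phi\, \psi \in \R^M.
\end{equation}
Indeed, take a sequence $(\psi_j)$ that is dense in $L^2(\Omega)$. If \eqref{T} fails with $c = 1/M$ for every $M$, then a weak limit $\phi$ of normalized counterexamples satisfies $\norm{\phi}^2 \le 1 \le \lambda\, |\phi|_2^2$ and $\sum_j (\int h \phi \psi_j)^2 < \infty$. By density $h \phi = 0$, contrary to $(H)$.

For small $\tau \in \R^M$, let $z_\tau$ and $\sigma_\tau$ be obtained from $z$ and $\sigma$ by replacing each $t_i$ with $t_i + \tau \cdot \psi(\xi_i)$. Define the $C^2$ functionals
\[
\cH(\tau,w) = E(z_\tau + w), \qquad J(w) = \cH(Tw,w).
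\]

\begin{lemma} \label{L3}
As $m + D(\nu) + |\tau| + \norm{w} \to 0$, we have
\begin{gather}
\label{H1} |\partial_\tau \cH| + |\partial_\tau^2 \cH| \le C\, (k \theta + \norm{w}),\\
\label{H2} \partial_w \partial_\tau \cH - T \to 0, \qquad \partial_w^2 \cH - E''(z) \to 0 \quad \text{in operator norm}.
\end{gather}
In particular, the second derivatives of $\cH$ are uniformly bounded.
\end{lemma}

\begin{proof}
Let $\Theta = 1 + \sum U_i^{p-1}\, 1_{B_i} + |w|^{p-1}$. By Lemma \ref{L1}, $\int \Theta \phi^2 \le C \norm{\phi}^2$, so $E''(z)$ is bounded. Since $f'$ is continuous and $f'(t)/|t|^{p-1} \to p$ as $|t| \to \infty$, for every $\delta > 0$,
\[
|f'(t + t') - f'(t)| \le \delta\, (1 + |t|^{p-1}) + C_\delta\, |t'|^{p-1}.
\]
Together with $|z_\tau - z| \le C\, |\tau| |z|$, this proves the second limit in \eqref{H2}.

By \eqref{Z2}, for $n = 1,2$,
\[
\partial_\tau^n \sigma_\tau = \psi^{\otimes n}\, e^{\tau \cdot \psi}\, \sigma + O\Big(R + r \sum \sigma_i\Big).
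\]
Since $k r^N \le C$, we have $|r \sum \sigma_i|_s \le C r k^{1/2 + 1/N} \sqrt{\theta} \le C \sqrt{k \theta}$. Hence $\partial_\tau \sigma_\tau \to - h \psi$ in $H^{-1}(\Omega)$ and $\partial_\tau^2 \sigma_\tau$ is bounded there. Now
\[
\partial_w \partial_\tau \cH = - \partial_\tau \sigma_\tau + O(R) - \left[f'(z_\tau + w) - f'(z_\tau)\right] \partial_\tau z_\tau.
\]
The last term is $O(\Theta\, |w|)$ where $|w| \ge |z_\tau|/2$. Elsewhere it is $O(\Theta\, |w| + R)$, by the mean value theorem for the critical power and \eqref{Z3} for $g$. This proves the first limit in \eqref{H2}.

For \eqref{H1}, let $E_0(u) = \norm{u}^2/2 - |u|_{2^\ast}^{2^\ast}/2^\ast$ and write
\[
E_0(z_\tau + w) = E_0(z_\tau) + E_0'(z_\tau)\, w + \frac{1}{2} \norm{w}^2 - \int \mathcal N(z_\tau,w),
\]
where $\mathcal N(t,t') = (|t + t'|^{2^\ast} - |t|^{2^\ast})/2^\ast - |t|^{p-1}\, t t'$. Apply $\partial_\tau^n$, $n = 1,2$. The first term gives $O(k \theta)$ by \eqref{Z2} and \eqref{Z3}. The second gives $O(\norm{w})$, because $\partial_\tau^n E_0'(z_\tau) = - \partial_\tau^n \sigma_\tau + O(R)$. Distinguishing the same two cases as above, we get
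\[
|\partial_\tau^n \mathcal N(z_\tau,w)| \le C\, \Theta w^2, \qquad |\partial_\tau^n G(z_\tau + w)| \le C\, (\Theta w^2 + R\, |z|).
\]
Since $\int (R + |h|)\, |z| \le C k \theta$, \eqref{H1} follows.
\end{proof}

The functions $e_{ij} = m^{-1}\, e_j((\cdot - \xi_i)/\ell)$ are orthonormal, and $e_{ij}$ is supported in $B_{C \ell}(\xi_i) \subset B_{r/2}(\xi_i)$. Let $W_\nu$ be the orthogonal complement in $H^1_0(\Omega)$ of those with $j \le N$. Write $W_\nu = W^+ \oplus W^-$ orthogonally, where $W^-$ is spanned by the $e_{i,N+1}$. These spaces do not depend on the $t_i$. On the span of all the $e_{ij}$ we have $|\phi|_2 \le C \ell \norm{\phi}$.

\begin{lemma} \label{L4}
For small $m$ and $k \theta \le 1$, the form $\mathcal B(\phi) = E''(z)[\phi,\phi] + 2\, |T \phi|^2$ satisfies $\pm \mathcal B(\phi) \ge c \norm{\phi}^2$ on $W^\pm$.
\end{lemma}

\begin{proof}
Let $r' = V^{1/(2N-4)}\, r$ and $\Omega' = \bigcup B_{r'}(\xi_i)$. Then $\ell \ll r' \ll r$, $|\Omega'| \to 0$, and $z \to 0$ uniformly outside $\Omega'$. On $\Omega'$ we use $|g'(z) - \lambda| \le \delta\, |z|^{p-1} + C_\delta$. This gives $\int |g'(z) - \lambda|\, \phi^2 = o(1) \norm{\phi}^2$. The assertion on $W^-$ now follows from \eqref{Q} by rescaling.

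For $\phi \in W^+$ we claim that
\[
p \int_{B_i} U_i^{p-1}\, (\phi - (\phi)_{B_i})^2 \le (1 - c_1) \int_{B_{r'}(\xi_i)} |\nabla \phi|^2 + o(1) \int_{B_i} |\nabla \phi|^2.
\]
To see this, take any sequence with $m \to 0$, normalize the last integral to be $1$, and rescale $\phi - (\phi)_{B_i}$ by $\ell$. The rescaled functions are bounded in $L^{2^\ast}$. A subsequence converges weakly to some $\phi_\infty \in D^{1,2}(\R^N)$ orthogonal to all the $e_j$, and $t_i \to t$. The left-hand side converges to $p \int \cU_{e^t}^{p-1} \phi_\infty^2 \le (1 - c_1) \norm{\phi_\infty}^2$, and the claim follows by lower semicontinuity.

Summing over $i$ and using Lemma \ref{L1}, we get, for $\norm{\phi} = 1$,
\[
\mathcal B(\phi) \ge \int_{\Omega \setminus \Omega'} |\nabla \phi|^2 + c_1 \int_{\Omega'} |\nabla \phi|^2 - \lambda\, |\phi|_2^2 + 2\, |T \phi|^2 - o(1).
\]
Suppose the right-hand side has a nonpositive limit along a sequence. Since $|\Omega'| \to 0$, \eqref{T} shows that $\phi \rightharpoonup 0$. But then the limit is at least $c_1$, a contradiction.
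\end{proof}

\begin{lemma} \label{L5}
There exist $\varrho, \delta_0 > 0$ such that the following holds for small $m$ and $D(\nu) \le \delta_0$. The restriction of $J$ to $W_\nu$ has a unique critical point $w_\nu$ with $\norm{w_\nu} \le \varrho$. It satisfies $\norm{w_\nu} \le C \sqrt{D(\nu)} + o(1)$ and
\begin{equation} \label{stab}
\norm{w - w_\nu} \le C\, \big\|J'(w)|_{W_\nu}\big\| \quad \text{for } w \in W_\nu,\ \norm{w} \le \varrho.
\end{equation}
The function
\[
\Phi(\nu) = J(w_\nu) - k \left[E_\ast + (1 - 1/a)\, \theta\right]
\]
is of class $C^1$ in $(t_i,\xi_i)_{i \le k}$ and
\begin{equation} \label{Phi}
- C D(\nu) - o(1) \le \Phi(\nu) \le - c D(\nu) + o(1).
\end{equation}
If its gradient vanishes at $\nu$, then $u_\nu = z_{T w_\nu} + w_\nu$ solves \eqref{P}.
\end{lemma}

\begin{proof}
By Lemmas \ref{L3} and \ref{L4}, for small $\varrho$ and $\delta_0$ the form $J''(w)$ is bounded, uniformly positive on $W^+$, and uniformly negative on $W^-$ for $\norm{w} \le \varrho$. Let $\Pi^\pm$ be the orthogonal projections onto $W^\pm$. The map $\mathcal A = (\Pi^+ - \Pi^-) \nabla J$ is then Lipschitz and strongly monotone on this ball in $W_\nu$. By \eqref{Ez} and \eqref{H1},
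\begin{equation} \label{J0}
\norm{J'(0) + \sigma + h}_\ast \le C k \theta + o(1).
\end{equation}
So, after decreasing $\delta_0$, the map $w \mapsto w - \gamma \mathcal A(w)$ is a contraction of the ball into itself for a small fixed $\gamma > 0$. This gives $w_\nu$, and strong monotonicity gives \eqref{stab} and the bound on $w_\nu$. The implicit function theorem gives the $C^1$ dependence.

For small $\eta$, \eqref{EZ} shows that $J(0) - k\, [E_\ast + (1 - 1/a)\, \theta]$ lies between $- C k \theta$ and $- (1 - 1/a)\, k \theta$. The lower bound in \eqref{Phi} follows from Taylor's formula. For the upper bound let $w^- = \Pi^- w_\nu$. Convexity along $W^+$, Taylor's formula, and negativity on $W^-$ give
\[
J(w_\nu) \le J(w^- + \phi) \le J(0) + J'(0)(w^- + \phi) + C \norm{\phi}^2
\]
for small $\phi \in W^+$. On the span of the $e_{ij}$, the functional $\sigma$ vanishes and $h$ has norm $O(\ell)$. Taking $\phi = - c\, \Pi^+ \nabla J(0)$ with $c$ small and using \eqref{J0}, we obtain
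\[
J(w_\nu) \le J(0) - c \norm{\sigma + h}_\ast^2 + C\, (\varrho + \delta_0)\, k \theta + o(1).
\]
This proves \eqref{Phi} if $\varrho$ and $\delta_0$ are small.

Finally, write $\nabla J(w_\nu) = \sum_i \sum_{j \le N} c_{ij}\, e_{ij}$. Since $W_\nu$ is independent of $t_i$, the equation $\partial_{t_i} \Phi = 0$ reads $E'(u_\nu)\, \partial_{t_i} Z_i = 0$, where $Z_i$ has the shifted parameter. Hence $\partial_\tau \cH = 0$ and $E'(u_\nu) = J'(w_\nu)$. Differentiating $\ip{w_\nu}{e_{ij}} = 0$, we can now write the equations $\partial_{t_i} \Phi = 0$ and $\partial_{\xi_i} \Phi = 0$ as
\[
\sum_{j \le N} c_{ij}\, \ip{e_{ij}}{\partial_{t_i} Z_i} = 0, \qquad \sum_{j \le N} c_{ij} \left[\epsilon_i\, \ip{e_{ij}}{\ell\, \partial_{\xi_i} Z_i} - \ip{\ell\, \partial_{\xi_i} e_{ij}}{w_\nu}\right] = 0.
\]
For each $i$, up to signs, the matrix of this system is $\mathcal M_t + O(\varrho)$ with $|t| \le 2b$. So all $c_{ij} = 0$ if $\varrho$ is small.
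\end{proof}

\subsection{Adding one bubble}

From now on we consider only configurations with $D(\nu) \to 0$ as $m \to 0$. Then $\norm{w_\nu} \to 0$, and $u = u_\nu$ satisfies
\begin{equation} \label{eq}
- \Delta u = f(u) + h_\nu - \sum c_{ij}\, \Delta e_{ij}, \qquad |h_\nu| \le C, \qquad \sum c_{ij}^2 = o(1),
\end{equation}
where $h_\nu = (1 - \partial_\tau \cH \cdot \psi)\, h$. We will use the estimate
\begin{equation} \label{sup}
|u(x)| \le C \left[(|u|)_{B_{r/2}(x)} + r^2\right] \quad \text{for } x \notin \bigcup B_i.
\end{equation}
Indeed, in $B_{r/2}(x)$ we have $- \Delta |u| \le C\, (1 + |u|^p)$ by Kato's inequality, and $|u| \le |w_\nu| + CV$ has $L^{2^\ast}$ norm $o(1)$. The Br\'ezis-Kato argument \cite{BK} bounds $r^\alpha |u|$ in a smaller ball, and \eqref{sup} is then the local maximum principle for subsolutions.

Let
\[
\omega(t) = e^{at}/a - e^t + 1 - 1/a.
\]
Since $a > 1$, we have $\omega(t) > \omega(0) = 0$ for $t \ne 0$.

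\begin{lemma} \label{L6}
Let the configuration $\nu'$ be obtained from $\nu$ by adding $(\epsilon,t,\xi)$. Put $w = w_\nu$, $B = B_r(\xi)$, and $\Lambda = V + \sup_B |w|$. Let $U_0, Z_0, \rho_0, \sigma_0$ be the functions associated with the new bubble, with parameter $t + Tw \cdot \psi(\xi) = t + o(1)$, and let $y \in H^1_0(\Omega)$ solve $- \Delta y = \sigma_0$. Then $0 \le y \le U_0 - Z_0$ and
\begin{gather}
\label{I1} \Lambda \le C \left[V + (|w|)_{B_{2r}(\xi)}\right],\\
\label{I2} \norm{w_{\nu'} - w - \epsilon y} = o(\sqrt{m \Lambda}),\\
\label{I3} \Phi(\nu') - \Phi(\nu) = m e^t \left[- \epsilon\, (w)_B - V\right] - \theta\, \omega(t) + X + o(m \Lambda),
\end{gather}
where $0 \le X \le C_0\, m^2 \dist(\xi,\partial \Omega)^{2-N} + o(\theta)$.
\end{lemma}

\begin{proof}
Write $u = u_\nu$ and $\tau = Tw$. Since $u = w$ in $B_{2r}(\xi)$, \eqref{sup} gives \eqref{I1}. Thus $\Lambda = o(r^{-\alpha})$, so $\theta \le m \Lambda \to 0$ and $\Lambda^{p-1} r^2 \to 0$. The function $P = Z_0 + y$ solves $- \Delta P = \rho_0$. Since
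\begin{equation} \label{tail}
0 \le U_0 - \Gamma \ast \rho_0 \le C V^p r^2 = o(V),
\end{equation}
the maximum principle gives $y \ge 0$ and $0 \le U_0 - P \le C_0\, m \dist(\xi,\partial \Omega)^{2-N} + o(V)$. Set $X = \frac{1}{2} \int \rho_0\, (U_0 - P)$.

We have $\norm{y} \le C \sqrt{\theta}$ and $|y|_1 \le Cm$. Hence $|Ty| \le Cm = o(\sqrt{\theta})$, and $|y|_2 = o(\sqrt{\theta})$ by interpolation. For each old bubble, $y$ is nonnegative and harmonic in $B_{2r}(\xi_i)$. So $y \in W_\nu$, and $y \le C\, (y)_{B_i}$ on $B_i$ by Harnack's inequality. With $\Theta$ as in the proof of Lemma \ref{L3}, Lemma \ref{L1} now gives
\begin{equation} \label{out}
\int \Theta\, y^2 = o(\theta).
\end{equation}

\emph{Step 1: the gradient.} We show that
\begin{equation} \label{grad}
\norm{E'(u + \epsilon P) - E'(u)}_\ast = o(\sqrt{m \Lambda}).
\end{equation}
The difference is $\epsilon \rho_0 - f(u + \epsilon P) + f(u)$. Outside $B$ it is $O(\Theta y)$, which contributes $o(\sqrt{\theta})$ by \eqref{out} and the Cauchy-Schwarz inequality. In $B$, $\epsilon \rho_0 - f(\epsilon P) = O(R_0)$ has $L^s$ norm $o(\sqrt{\theta})$, and
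\[
|f(u + \epsilon P) - f(u) - f(\epsilon P)| \le C \min \{\Lambda,U_0\} \left(1 + |u|^{p-1} + U_0^{p-1}\right).
\]
By scaling, $|\min \{\Lambda,U_0\}|_{2^\ast} \le C \sqrt{m \Lambda}$, while $1 + |u|^{p-1}$ has norm $o(1)$ in $L^{N/2}(B)$. For $1/2 < \gamma < \min \{1,p/2\}$, the remaining term has $L^s$ norm at most $C \Lambda^\gamma\, |U_0^{p - \gamma}|_s \le C\, (m \Lambda)^\gamma$. This proves \eqref{grad}.

\emph{Step 2: the energy.} We have
\[
E(u + \epsilon P) - E(u) - \epsilon E'(u) P = \frac{1}{2} \int \rho_0 P - \int \left[F(u + \epsilon P) - F(u) - \epsilon f(u) P\right].
\]
The part of the last integral outside $B$ is $o(\theta)$ by \eqref{out}. In $B$, for every $\delta > 0$, the integrand differs from $P^{2^\ast}/2^\ast + G(\epsilon P) + \epsilon P^p u$ by at most
\[
\delta \Lambda P^p + C_\delta\, (\Lambda + \Lambda^p)\, P.
\]
For the critical power this follows by treating large and bounded $P/\Lambda$ separately, and for $G$ it follows from $|g'(t)| \le \delta\, |t|^{p-1} + C_\delta$. By \eqref{Z1}, the resulting error is $o(m \Lambda)$.

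Since $|\Delta u| \le C\, (1 + \Lambda^p) = o(\Lambda/r^2)$ in $B$, we have $u(\xi) = (w)_B + o(\Lambda)$ and $|\nabla u| \le C \Lambda/r$ in $B_{r/2}(\xi)$. As $P^p$ concentrates at the scale $\ell \ll r$, it follows that $\int_B P^p u = m e^t\, (w)_B + o(m \Lambda)$. Expanding around $U_0$ gives
\[
\frac{1}{2} \int \rho_0 P - \frac{1}{2^\ast} \int_B P^{2^\ast} = E_\ast + X + O\left(V^2 \int_B U_0^{p-1} + V^{2^\ast} r^N\right) = E_\ast + X + o(\theta).
\]
Using also \eqref{G}, we arrive at
\begin{equation} \label{en}
E(u + \epsilon P) - E(u) - \epsilon E'(u) P = E_\ast + X - \frac{\theta}{a}\, e^{at} - \epsilon m e^t\, (w)_B + o(m \Lambda).
\end{equation}

\emph{Step 3: the reduction for $\nu'$.} Let $\widetilde \cH$ and $\widetilde J$ be the functionals of $\nu'$, so that $\widetilde \cH(\tau,w + \epsilon y) = E(u + \epsilon P)$. Since the balls are disjoint,
\[
\partial_\tau \widetilde \cH(\tau,w + \epsilon y) = \partial_\tau \cH(\tau,w + \epsilon y) + \epsilon E'(u + \epsilon P)\, \partial_\tau Z_0.
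\]
The first term is $\partial_\tau \cH(\tau,w) + o(\sqrt{\theta})$ by \eqref{H2}. The second is $o(\sqrt{m \Lambda})$ by \eqref{grad} and \eqref{Z1}, because $E'(u) = h_\nu - h$ is bounded in $B$. So the full gradients of $\widetilde \cH$ at $(\tau,w + \epsilon y)$ and of $\cH$ at $(\tau,w)$ differ by $o(\sqrt{m \Lambda})$. The second derivatives are bounded and $|Ty| = o(\sqrt{\theta})$, so
\begin{gather*}
\big\|\widetilde J'(w + \epsilon y) - J'(w)\big\|_\ast = o(\sqrt{m \Lambda}),\\
\widetilde J(w + \epsilon y) = E(u + \epsilon P) + \epsilon\, \partial_\tau \cH(\tau,w) \cdot Ty + o(m \Lambda).
\end{gather*}
Moreover, $\partial_\tau \cH(\tau,w) \cdot Ty + E'(u) P = J'(w)\, y + E'(u)\, Z_0 = o(\theta)$, since $J'(w)$ vanishes on $W_\nu$. Hence $\widetilde J(w + \epsilon y) - J(w)$ is also given by the right-hand side of \eqref{en}.

For the new functions $e_{0j}$ we have $\ip{y}{e_{0j}} = 0$ and
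\[
|\ip{w}{e_{0j}}| \le C\, (1 + \Lambda^p)\, |e_{0j}|_1 \le C\, (1 + \Lambda^p)\, m^p = o(\sqrt{m \Lambda}).
\]
So $w + \epsilon y \in W_\nu$ is within $o(\sqrt{m \Lambda})$ of $W_{\nu'} \subset W_\nu$. Applying \eqref{stab} for $\nu'$ to its projection gives \eqref{I2}. Since $\widetilde J'(w + \epsilon y)$ has norm $o(\sqrt{m \Lambda})$ on $W_\nu$, we conclude that $\widetilde J(w_{\nu'}) = \widetilde J(w + \epsilon y) + o(m \Lambda)$. This is \eqref{I3}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

We need one more lemma, which is the only place where the regularity of $\partial \Omega$ is used.

\begin{lemma} \label{L7}
Given $K, \gamma > 0$, there exists $\eta_0 > 0$ with the following property. Let $r \le \eta_0$ and let $v \in H^1_0(\Omega)$ satisfy $\Delta v \in L^s(\Omega)$ and
\[
(|v|)_{B_r(x)} \le 1, \qquad \int_{B_r(x) \cap \Omega} |\Delta v| \le \eta_0\, r^{N-2} \quad \text{for all } x \in \R^N.
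\]
Then for each $x$ there is a constant $\beta$ with $\int_{B_{3Kr}(x)} |v - \beta| \le \gamma r^N$, and we can take $\beta = 0$ if $B_{3Kr}(x) \not\subset \Omega$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $\eta_0 \to 0$. Translate and rescale them so that $x = 0$ and $r = 1$, obtaining functions $v_n$ on domains $\Omega_n$. By Kato's inequality, $\Delta v_n^\pm \ge - |\Delta v_n|\, 1_{\Omega_n}$ in $\R^N$. So a subsequence converges in $L^1_{\rm loc}$ to a function $v$ such that $v^\pm$ are subharmonic. They are bounded, since their means on unit balls are.

If $\dist(0,\R^N \setminus \Omega_n) \to \infty$, then $v$ is harmonic and hence constant. Otherwise, along a further subsequence, the exterior cone condition shows that $v$ vanishes on an infinite open cone. Averaging over large balls then gives $v^\pm \le (1 - c) \sup v^\pm$, so $v = 0$. In either case we have a contradiction.
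\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For fixed $m$, the configurations with $D \le \delta_0$ form a finite union of compact sets. Let $\nu$ maximize $\Phi$ among them. By Lemma \ref{L2} and \eqref{Phi}, $D(\nu) \to 0$. In particular $k \ge 1$, since $h \ne 0$. By \eqref{Z1}, $D$ still tends to zero if one bubble is added or removed. We will show that all the inequalities in \eqref{conf} are strict for small $m$. Lemma \ref{L5} then shows that $u = u_\nu$ is a solution.

Let $w = w_\nu$. From here on $U_i$, $Z_i$, and $\rho_i$ have the shifted parameters $t_i + Tw \cdot \psi(\xi_i) = t_i + o(1)$. Set
\[
A = V + \sup_x\, (|u|)_{B_r(x)}.
\]
By \eqref{Z1}, $(|u - w|)_{B_r(x)} \le C_0\, \eta V$, so $A = o(r^{-\alpha})$.

\emph{Step 1: removing a bubble.} Apply Lemma \ref{L6} to the pair consisting of $\nu$ without its $i$th bubble and $\nu$. Denote the corresponding $w$ and $\Lambda$ by $w_i$ and $\Lambda_i$, and let $V_i = - \epsilon_i\, (w_i)_{B_i}$. The function in \eqref{I2} has $L^{2^\ast}$ mean $o(\sqrt{V \Lambda_i})$ on $B_{2r}(\xi_i)$. So \eqref{I1} gives $\Lambda_i \le CA + o(\Lambda_i)$, and hence $\Lambda_i \le CA$. It follows that $(|w|^{2^\ast})_{B_i} \le C A^{2^\ast}$ and
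\begin{equation} \label{mean}
- \epsilon_i\, (u)_{B_i} \ge V_i - (U_i)_{B_i} - o(A), \qquad (U_i)_{B_i} \le C_0\, \eta V.
\end{equation}
By maximality and \eqref{I3},
\begin{equation} \label{remove}
V_i \ge V + e^{-t_i}\, \omega(t_i)\, V - C_0\, \eta V \left(\frac{r}{\dist(\xi_i,\partial \Omega)}\right)^{N-2} - o(A).
\end{equation}
Outside the balls $B_i$ we have $|w| \le CA$ by \eqref{sup}. Therefore, for all $x$,
\begin{equation} \label{wp}
(1 + |w|^p)_{B_r(x)} \le C\, (1 + A^p) = o(A/r^2).
\end{equation}
Since $|\Delta e_{ij}| \le C \rho_i$, it follows from \eqref{eq}, \eqref{Z1}, and Young's inequality that for every $\delta > 0$ and small $m$,
\begin{equation} \label{lap}
\Big|\Delta u + \sum \epsilon_i \rho_i\Big| \le \delta \sum \rho_i + C_\delta\, (1 + |w|^p) \quad \text{in } \Omega.
\end{equation}

\emph{Step 2: slow variation.} Fix a radial nonincreasing $\varphi \in C_c^\infty(\R^N)$ with integral $1$ that is positive exactly on $B_6(0)$. Let
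\[
\varphi_r = r^{-N} \varphi(\cdot/r), \qquad \widetilde u = \varphi_r \ast u, \qquad L = \max |\widetilde u|.
\]
Let $K \ge 10$ be a constant, which will be chosen in Step 4 in terms of $C_0$ and $c_0$ only. By \eqref{wp} and \eqref{lap}, $\int_{B_r(x) \cap \Omega} |\Delta u| \le C_0\, \eta A\, r^{N-2}$ for small $m$. So if $\eta$ is small, depending on $K$, Lemma \ref{L7} applied to $u/A$ gives
\begin{equation} \label{osc}
\begin{aligned}
|\widetilde u(x) - (u)_{B_r(x')}| & \le A/100 && \text{if } |x - x'| \le 2Kr,\\
(|u|)_{B_r(x)} - |\widetilde u(x)| & \le A/100 && \text{for all } x,\\
|\widetilde u(x)| & \le A/100 && \text{if } \dist(x,\R^N \setminus \Omega) \le 2Kr.
\end{aligned}
\end{equation}
For small $\eta$, the first line together with \eqref{mean} and \eqref{remove} gives
\begin{equation} \label{sign}
- \epsilon_i\, \widetilde u \ge V - A/50 \quad \text{in } B_{2Kr}(\xi_i).
\end{equation}
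Thus $L \ge V - A/50$. The second line gives $A \le 2\, (V + L)$, and therefore $A \le 5L$.

For $\epsilon = \pm 1$ let $O_\epsilon = \{- \epsilon \widetilde u > L/2\}$. By \eqref{osc} and \eqref{sign},
\begin{equation} \label{O}
x \in O_\epsilon \implies B_{2Kr}(x) \subset \Omega \text{ and } \epsilon_i = \epsilon \text{ for all } \xi_i \in B_{2Kr}(x).
\end{equation}

\emph{Step 3: $L \le V + o(V)$.} Choose $\epsilon$ and $x_0$ such that $v = - \epsilon \widetilde u$ satisfies $v(x_0) = L$. By \eqref{wp}, \eqref{lap}, and \eqref{O},
\begin{equation} \label{sub}
\Delta v \ge \frac{1}{2} \sum \varphi_r \ast \rho_i - C\, (1 + L^p) \quad \text{in } O_\epsilon.
\end{equation}
Hence $\Delta (v - L/2)^+ \ge - C\, (1 + L^p)$ in $\R^N$. If $L > 1$, the mean value inequality shows that the mean of $|v|$ over the ball with center $x_0$ and radius $c L^{-1/\alpha}$ is at least $L/4$, for a small $c$. But $|v| \le \varphi_r \ast |w| + CV$, so this mean is at most $CL \norm{w} + CV = o(L)$. Thus $L \le 1$.

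Since $\Delta v(x_0) \le 0$, \eqref{sub} now gives $\sum \varphi_r \ast \rho_i(x_0) \le C$. A bubble with $|\xi_i - x_0| \le 4r$ would contribute at least $c\, m r^{-N}$, which tends to infinity by \eqref{scales}. So there is no such bubble, and we may add $(\epsilon,0,x_0)$ to $\nu$. Maximality, \eqref{I1}, and \eqref{I3} give
\[
- \epsilon\, (u)_{B_r(x_0)} \le V + o(A).
\]
Let $\chi_r = 1_{B_r(0)}/|B_r(0)|$. By Newton's theorem and the monotonicity of $\varphi$, we have $|\Gamma \ast (\chi_r - \varphi_r)| \le C r^2 \varphi_r$. So Green's formula and \eqref{lap} give
\[
|\widetilde u(x_0) - (u)_{B_r(x_0)}| \le C r^2\, (\varphi_r \ast |\Delta u|)(x_0) \le C r^2 = o(V).
\]
Since $A \le 5L$, we conclude that $L \le V + o(V)$ and $A \le 6V$.

\emph{Step 4: the constraints are inactive.} Fix $i$. By \eqref{sign} and Step 3, $\xi_i \in O_{\epsilon_i}$. So $\dist(\xi_i,\partial \Omega) \ge 2Kr > 4r$, and all bubbles centered in $B_{2Kr}(\xi_i)$ have the sign $\epsilon_i$. Let
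\[
\cK = \big(\Gamma \ast (\chi_r - \varphi_r \ast \chi_{Kr})\big)(\cdot - \xi_i).
\]
By Newton's theorem, $\cK$ vanishes outside $B_{(K+6)r}(\xi_i)$ and
\[
0 \le \cK \le C_0\, r^{2-N}, \qquad \cK \ge (\Gamma \ast \chi_r)(\cdot - \xi_i) - C_0\, (Kr)^{2-N}.
\]
Green's formula and \eqref{mean} give
\[
- \epsilon_i \int \cK\, \Delta u = - \epsilon_i\, (\widetilde u)_{B_{Kr}(\xi_i)} + \epsilon_i\, (u)_{B_i} \le V - V_i + (U_i)_{B_i} + o(V).
\]
By \eqref{wp} and \eqref{lap}, in which $\delta$ is arbitrary, the left-hand side equals $\sum_j \int \cK \rho_j + o(V)$. All terms of this sum are nonnegative. By \eqref{tail},
\[
\int \cK \rho_i \ge (U_i)_{B_i} - C_0 K^{2-N} \eta V - o(V).
\]
If $|\xi_j - \xi_i| = 4r$, then $\int \cK \rho_j \ge (c_0 - C_0 K^{2-N})\, \eta V$. Put $n_i = 1$ if such a $j$ exists and $n_i = 0$ otherwise. Combining these estimates with \eqref{remove} and dividing by $V$ gives
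\[
e^{-t_i}\, \omega(t_i) + c_0\, \eta\, n_i \le C_0 K^{2-N} \eta + o(1).
\]
We choose $K$ so that $C_0 K^{2-N} < c_0/2$ here. We then choose $\eta$ to satisfy the earlier conditions and $c_0\, \eta < e^{-b} \min \{\omega(b),\omega(-b)\}$. It follows that $n_i = 0$ and $|t_i| < b$ for all $i$ when $m$ is small. Thus $\nu$ is an interior maximum point and $u$ solves \eqref{P}.

\emph{Step 5: behavior as $m \to 0$.} Let $O$ be as in the theorem and take $\phi \in C_c^\infty(O)$ with $\int h \phi \ne 0$. Since $\int \sigma \phi \to - \int h \phi$ and $|\sigma_i|_1 \le Cm$, at least $c/m$ of the balls $B_i$ meet the support of $\phi$. As $\norm{Z_i}^2 \to S^{N/2}$ and $\norm{w} \to 0$, we get $\int_O |\nabla u|^2 \to \infty$. In particular $k \to \infty$, and $E(u) = k E_\ast + o(1) \to \infty$ by \eqref{Phi}. Finally, $|u - w|_q^q \le C k \theta \to 0$, so $u \to 0$ in $L^q(\Omega)$ and $g(u) \to 0$ in $L^1(\Omega)$. The equation then shows that $|u|^{2^\ast - 2}\, u \to - h$ in the sense of distributions.
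\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T3}}

For $N = 3, 4, 5$, the range \eqref{range} is $(13/3,5)$, $(5/2,3)$, and $(29/15,7/3)$, respectively. For Theorem \ref{T1}, take $g(t) = \lambda t$, which satisfies $(G_1)$ and $(G_2)$ with $q = 2$ and $\mu = \lambda$. For Theorem \ref{T3}, take $g(t) = \lambda t + \mu\, |t|^{q-2}\, t$, which satisfies them because $q > 2$. In both cases $(H)$ holds by Remark \ref{Rem}, so Theorem \ref{T2} applies. \qed

\end{document}
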